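# Cycles and thetas are the only obstructions to Gallager A decoding almost up to the girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chilappagari, Nguyen, Vasić and Marcellin proved that the Gallager A algorithm corrects $g/2-1$ errors on a column-weight-three Tanner graph of girth $g\ge10$. We nearly double the range of weights covered. For $g\ge18$, every pattern of at most $g-9$ errors is corrected unless it fills a cycle or a theta subgraph. For $g\ge34$ this holds up to $g-7$ errors. For $g\ge20$ and weights below $3g/4-3$, decoding fails if and only if the errors contain a cycle. The bounds $g-7$ and $3g/4-3$ are optimal when $4\mid g$. As a consequence, we determine the error-floor expansion below order $3g/4-3$.

## 1. Setting and results

Let $G$ be a finite Tanner graph with no cycle shorter than $g$, where $g$ is even. Every variable has degree at least three, and check degrees are arbitrary. By symmetry, assume the zero codeword is sent over the binary symmetric channel. Let $E$ be the set of variables received in error, and put $w=|E|$. Variables in $E$ are *bad* and the others are *good*.

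The Gallager A messages are
$$x_1(v,c)=1_E(v),\qquad y_t(c,v)=\sum_{u\in N(c)\setminus\{v\}}x_t(u,c)\pmod 2.$$
The message $x_{t+1}(v,c)$ is the common value of the $y_t(c',v)$ with $c'\ne c$ if they all agree, and is $1_E(v)$ otherwise.

As in [2], each variable is estimated by the majority of its incoming messages. Ties go to the received value. Let $D_t$ be the set of variables estimated as $1$ after iteration $t$, and put $D_0=E$. The decoder stops when its estimate is a codeword. We define $D_t$ for all $t$ by ignoring this stopping rule.

### Previous results

For column weight three and girth $g\ge10$, the best known guarantee is that of Chilappagari, Nguyen, Vasić and Marcellin [2]: any $g/2-1$ errors are corrected in $g/2$ iterations. Chilappagari and Vasić [1] showed that the $g/2$ variables of a shortest cycle are not corrected. Thus the worst-case number $g/2-1$ cannot be raised, and a stronger theorem must say which heavier patterns fail.

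These two results determine the slope of the error floor [4], but not its coefficient. Conditions for correcting three errors at girth eight are given in [3].

Lechner, Pedersen and Kramer [5] showed that an erroneous cycle stays uncorrected provided all other messages entering its checks are correct. Xiao and Banihashemi [6] used cycle enumeration to estimate error rates. Theta graphs appear in [7, 8] in bounds on the sizes of elementary trapping sets; those bounds do not determine which inputs are decoded.

### New results

A *theta* is a union of three internally disjoint paths with the same two ends. A cycle or theta $F\subseteq G$ is *bad* if every variable of degree two in $F$ is bad. The ends of a bad theta may be checks, bad variables or good variables.

**Theorem 1.** Suppose that

- (i) $g\ge18$ and $w\le g-9$, or
- (ii) $g\ge34$ and $w\le g-7$.

Then the following hold.

- (a) No $D_t$ is the support of a nonzero codeword, so the decoder never stops at a wrong codeword.
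- (b) If there is no bad cycle and no bad theta, then $D_t=\emptyset$ for all $t\ge w+3$.
- (c) If $w<g/2$, then $D_t=\emptyset$ for all $t\ge w+1$.

Part (c) recovers the theorem of [2] for $g\ge18$, including its iteration count.

**Theorem 2.** Let $G$ have column weight three. Suppose that $g\ge20$ and $w<3g/4-3$, or that $g=18$ and $w\le9$. Then $E$ is corrected if and only if there is no bad cycle. Correction takes at most $w+3$ iterations. If a bad cycle has $\ell$ variables, then $|D_t|\ge3\ell-2w\ge7$ for all $t\ge1$.

**Corollary 3.** Let $G$ have column weight three and girth $g\ge18$, and allow at least $g$ iterations. The uncorrectable patterns of minimum weight are exactly the variable sets of the $g$-cycles.

If $g\ge20$, put $m=\lceil3g/4\rceil-3$, and let $N_j$ be the number of $j$-cycles of $G$. As the crossover probability $\varepsilon$ tends to $0$, the frame error rate is
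$$\sum_{\ell=g/2}^{m-1}N_{2\ell}\,\varepsilon^\ell+O_G(\varepsilon^m).$$

**Theorem 4 (sharpness).** Let $4\mid g$ and $d_c\ge3$. Each of the following occurs in some $(3,d_c)$-regular Tanner graph of girth $g$.

- (a) For $g\ge12$: a pattern of weight $3g/4-3$ that has no bad cycle and is never corrected.
- (b) For $g\ge24$: a pattern of weight $g-6$ that has no bad cycle or bad theta and is never corrected.

We claim no new correction guarantee for $g\le16$.

As in [2], we trace an incorrect message backwards through its computation tree. The main new step is Lemma 7: however deep this tree is, its image in $G$ has cycle rank at most three.

## 2. Subgraphs of small cycle rank

For a graph $H$, let $\kappa(H)$ be its number of components and $\chi(H)$ its number of edges minus its number of nodes. Its *rank* is $\beta(H)=\chi(H)+\kappa(H)$. Rank is monotone under inclusion, and adding an edge raises it by at most one. Also,
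$$\chi(A\cup B)+\chi(A\cap B)=\chi(A)+\chi(B).\tag{1}$$

A graph is *leafless* if all its degrees are at least two. The *core* of $H$ is its largest leafless subgraph. It has the same rank as $H$. Any non-core edge at a core node leads into a pendant tree.

A *branch node* is a node of degree at least three. Write $n_2(F)$ for the number of variables of degree two in $F$.

**Lemma 5.** Let $F\subseteq G$ be leafless of rank $\beta\ge1$.

- (a) For $\beta=1,2,3$, the number $n_2(F)$ is at least $g/2$, $3g/4-3$, $g-6$, respectively. If equality holds, every branch node is a variable of degree three, and every edge lies on a $g$-cycle of $F$.
- (b) If $\beta=2$ and $F$ is not a theta, then $n_2(F)\ge g-3$.
- (c) If $g\ge18$ and $3\le\beta\le5$, then $n_2(F)\ge g-6$.
- (d) If $g\ge34$ and $4\le\beta\le7$, then $n_2(F)\ge g-4$.

*Proof.* We have $\sum_u(\deg_Fu-2)=2\chi(F)\le2(\beta-1)$. Hence there are at most $2(\beta-1)$ branch nodes. Count the $e$ edges of $F$ at their variable ends. Since $d\le3(d-2)$ for $d\ge3$,
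$$e\le2n_2(F)+6(\beta-1).\tag{2}$$
Equality forces every branch node to be a variable of degree three.

(a) A graph of rank at most three is planar, because $K_{3,3}$ and $K_5$ have ranks four and six. Choose a cycle in the boundary of each of the $\beta+1$ faces. Each edge belongs to at most two chosen cycles, so $2e\ge(\beta+1)g$. In the equality case, the chosen cycles all have length $g$ and cover every edge. Now apply (2).

(b) Here $F$ contains two edge-disjoint cycles, so $e\ge2g$. Apply (2).

(c), (d) Put $h=4$ if $\beta\in\{4,5\}$ and $h=5$ if $\beta\in\{6,7\}$. We claim that some cycle of $F$ has at most $h$ branch nodes. This is clear if a component is a cycle. Otherwise, suppress the nodes of degree two. The resulting multigraph has minimum degree at least three and at most $8$, respectively $12$, vertices. By the Moore bound, girth at least five needs $10$ vertices and girth at least six needs $14$. This proves the claim.

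The branch nodes divide this cycle into at most $h$ segments; if there are no branch nodes, take the whole cycle as one segment. Some segment contains $p\ge g/(2h)-1$ variables of degree two.

Delete the edges and interior nodes of that segment, and let $F'$ be the core of the remainder. Its rank is $\beta-1$. At most two surviving nodes have smaller degree than before. Indeed, these are the ends of the segment, unless the segment was a loop at a node of degree three. In that case one dangling path is also removed, and only its far end is affected. Therefore
$$n_2(F)\ge n_2(F')+p-2.$$

If $g\ge18$ and $h=4$, then $p\ge2$. If $g\ge34$, then $p\ge4$ for $h=4$ and $p\ge3$ for $h=5$. Both statements follow by induction from $\beta=3$. ∎

A *defect* of a subgraph $H$ is a good variable of degree at most two in $H$, or a check of degree at most one in $H$. A defect of a union is a defect of each part containing it.

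**Lemma 6.** If $H$ has $d$ defects and core $F$, then $n_2(F)\le w+d$.

*Proof.* Let $u$ be a variable of degree two in $F$. If $u$ is bad or a defect, put $\phi(u)=u$. Otherwise a pendant tree hangs from $u$; let $\phi(u)$ be a leaf of $H$ in that tree. Every leaf of $H$ is a bad variable or a defect. Thus $\phi$ is an injection into the set of bad variables and defects. ∎

## 3. The rank lemma

Assume (i) or (ii) of Theorem 1, and put $k=2$ or $k=3$, respectively. Lemmas 5(c,d) and 6 give the following gap.

> **(G)** A subgraph with at most two defects and rank at most $2k+1$ has rank at most $k$.

An *admissible tree* is a finite rooted tree $T$ with a labelling homomorphism $\pi:T\to G$ such that:

- the neighbours of each node have distinct labels;
- a node labelled by a check has exactly one child;
- a node labelled by a good variable has exactly two children;
- a node labelled by a bad variable has at most two children.

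Let $H(T)$ be the image of $T$, a connected subgraph of $G$. The label of a non-root node is never a defect of $H(T)$. Hence $H(T)$ has at most one defect, and has none if the root label is a bad variable. The subtree $T_b$ consisting of a node $b$ and its descendants is also admissible.

**Lemma 7.** Every admissible tree $T$ satisfies $\beta(H(T))\le k$.

*Proof.* We use induction on the size of $T$. A single node is trivial. If the root has one child, the image has rank at most $k+1$, and (G) applies.

Suppose the root has children $b_1,b_2$. Put $K=H(T_{b_1})$ and $r=\beta(K)$, ordering the children so that
$$\beta(H(T_{b_2}))\le r\le k.$$
We prove, from the leaves upwards, that
$$\beta\bigl(K\cup H(T_b)\bigr)\le k\qquad\text{for every node }b\text{ of }T_{b_2}.\tag{3}$$
Each graph in (3) has at most two defects. By (G), it suffices to bound its rank by $2k+1$. This is immediate if $b$ has at most one child.

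Let $b$ have children $b',b''$. Let $H'$ be $H(T_{b'})$ together with the edge $\pi(b)\pi(b')$, and define $H''$ likewise. Both graphs are connected, and the only possible defect of either is $\pi(b)$. Put
$$A=K\cup H',\qquad B=K\cup H''.$$
By (3) for the children, $A$ and $B$ have rank at most $k+1$. By (G) they have rank at most $k$. Hence $\chi(A),\chi(B)\le k-1$.

Put $I=H'\cap H''$. The union $H'\cup H''=H(T_b)$ is connected and has rank at most $r$. By (1),
$$r\ge\beta(H')+\beta(H'')-\beta(I)+\kappa(I)-1\ge\kappa(I)-1.$$
Thus $A\cap B=K\cup I$ has at most $r+2$ components. Its rank is at least $r$, so $\chi(A\cap B)\ge-2$. Applying (1) again gives
$$\chi(A\cup B)\le2(k-1)+2=2k.$$
If $A\cup B=K\cup H(T_b)$ is connected, its rank is therefore at most $2k+1$. Otherwise it is the disjoint union of $K$ and $H(T_b)$, and its rank is at most $2k$. This proves (3).

Finally, $H(T)$ is obtained from $K\cup H(T_{b_2})$ by adding at most two edges. Its rank is at most $k+2\le2k+1$, and (G) applies. ∎

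## 4. Proof of Theorem 1

### Witness trees

A check sends $1$ to a variable only if another neighbour sent it $1$ in the same iteration. In iteration one, only bad variables send $1$. Later, a bad variable sends $1$ only if it has just received $1$ from another check, and a good variable needs at least two such checks.

Trace a message $1$ backwards by these rules. Choose two predecessors at good variables and one at every other non-leaf node. This gives an admissible tree rooted at the sender, which we call a *witness tree*.

For a message of iteration $s$, the witness tree has $s$ levels of variable nodes. All its leaves are on the last level and are bad. It has at least $s$ nodes with bad labels: along any root-to-leaf path, each variable node is either bad or has a second subtree containing a bad leaf.

In an admissible tree $T$, call the edge from $a$ to its child $b$ *outward* if its image is a bridge of $H(T)$ and the side containing $\pi(b)$ is a tree. That side is disjoint from the core. A non-backtracking walk entering it cannot leave, and a locally injective homomorphism between trees is injective. We obtain:

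> **(O)** Below an outward edge, all labels are distinct and lie on the far side of the bridge. If the subtree there is a witness tree with $s$ variable levels, it has at least $s$ distinct bad labels, all outside the core.

### Proof of (b) and (c)

Let $v\in D_t$ with $t\ge1$. Then $v$ receives at least two messages $1$ in iteration $t$. Join witness trees for two of them under a root labelled $v$. The resulting tree $T$ is admissible, and all its leaves have depth $2t$.

Let $H=H(T)$ and let $F$ be its core. By Lemmas 6 and 7,
$$\beta(F)\le3,\qquad n_2(F)\le w+1.\tag{4}$$
We must show that $t\le w+2$ in (b), and that $t\le w$ in (c).

If the two root edges do not both map into $F$, then one of them is outward, and (O) gives $t\le w$. So assume that both map into $F$.

**Case 1: $w<g/2$ or $\beta(F)=3$.** By (4) and Lemma 5(a), we have $n_2(F)=w+1$, with equality in Lemma 5(a). Hence $v$ lies on a $g$-cycle $C\subseteq F$, and all branch nodes of $F$ are variables of degree three.

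Moreover, $v$ is a defect, and the map $\phi$ of Lemma 6 is a bijection onto $E\cup\{v\}$. Branch variables of $F$ are not values of $\phi$, so they are good. Every leaf of $H$ is a value of $\phi$. Therefore the only edges leaving $F$ are one at each good degree-two variable of $F$ other than $v$.

It follows that, in $H$, the checks and bad variables of $C$ have degree two, and its good variables have degree at most three. So at any non-leaf node of $T$ labelled in $C$, every $H$-neighbour of the label occurs as the label of the parent or of a child. We can therefore follow $C$ down $T$ from the root until we reach a leaf.

Since $v$ is a defect, it labels no non-root node. The leaf is thus reached before we return to $v$, and
$$t\le g/2-1\le n_2(F)-1=w.$$
This proves (c), and it proves (b) when $\beta(F)=3$.

For the remaining cases, call a node of $T$ *terminal* if it is a leaf or if an edge to one of its children maps outside $F$. A *descent* starts at the root, moves down along edges mapping into $F$, and stops at its first terminal node.

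Suppose a descent has $j$ non-root variable nodes. Either it ends at a leaf and $j=t$, or (O) supplies $t-j$ bad variables outside $F$. In both cases
$$t\le j+|E\setminus V(F)|.\tag{5}$$
In particular, if these $j$ nodes have distinct labels and at most $s$ of them are good, then $t\le w+s$.

We use two facts about a non-root node of a descent that is labelled by a good variable.

- If the label has degree two in $F$, the node is terminal.
- If the label has degree three in $F$ and the node is not terminal, we may continue along either of the other two edges of $F$.

**Case 2: $\beta(F)=1$.** The cycle $F$ contains a good variable. A descent therefore stops within one turn, with distinct non-root labels and $s\le1$.

**Case 3: $\beta(F)=2$.** By (4) and Lemma 5(b), $F$ is a theta. It is not bad, so it has a good variable $z$ of degree two. Choose $z\ne v$ if possible. Name the three paths $P_1,P_2,P_3$ so that $z\in P_1$.

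Suppose first that neither end of the theta is a good variable. Then, among the non-root nodes of a descent, only the last can be a good variable. A repeated non-root label would yield a bad cycle. So the labels are distinct and $s\le1$.

Now let the end $\alpha$ be a good variable, and let $\alpha'$ be the other end. Use the following routes, stopping early if a terminal node is met. Each route has distinct non-root labels. Its good non-root nodes, except possibly the last, are ends of the theta.

1. *$v$ is interior to $P_2$ or $P_3$.* Go to $\alpha$, then along $P_1$ to $z$. Here $s\le2$.

2. *$v\ne z$ and a root edge lies on $P_1$.* Go along $P_1$ to $z$. Here $s\le1$.

3. *$v$ is an end, with root edges on $P_2$ and $P_3$.* Follow $P_2$ to the other end. If possible, continue along $P_1$ to $z$. If this is impossible, that end is not a good variable, so $v=\alpha$. Return along $P_3$ to $\alpha$, and then follow $P_1$ to $z$. In both cases $s\le2$.

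4. *$v=z$.* Go to $\alpha'$, then along $P_2$ or $P_3$ to $\alpha$, and then along $P_1$ to $v$. Here $s\le2$ unless $\alpha'$ is also a good variable. In that case $s\le3$, and we may choose between $P_2$ and $P_3$. Choose so that the unused path has an interior variable, which is possible because $g>4$. That variable is bad by the choice of $z$, and it is counted by neither term on the right of (5).

Every route gives $t\le w+2$. This proves (b).

### Proof of (a)

Suppose $D=D_t$ is the support of a nonzero codeword. Then every check adjacent to $D$ has at least two neighbours in $D$. Every $u\in D$ labels the root of an admissible tree: use a single node if $u$ is bad, and the tree constructed above otherwise. Fix such a tree $T^u$ of least height $h(u)$.

Say that a check $c$ *feeds* a neighbour $u$ if some admissible tree has its root labelled $c$ and the root's child not labelled $u$. We claim that each $u\in D$ is fed by all its checks, and prove this by downward induction on $h(u)$.

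Let $c$ be a check of $u$, and let $u'\in D\setminus\{u\}$ be adjacent to $c$.

- If no child of the root of $T^{u'}$ is labelled $c$, put a new root labelled $c$ above $T^{u'}$.
- If a child is labelled $c$ and its own child is not labelled $u$, use the subtree at that child.
- Otherwise $h(u')>h(u)$, so all checks of $u'$ feed $u'$. Use two of them other than $c$ to build an admissible tree rooted at $u'$, and put $c$ above it.

This proves the claim.

Now grow an infinite, locally injectively labelled tree from a variable of $D$. Give each variable node two check children, and each check node one child labelled in $D$. Its image $J$ is leafless and has $n_2(J)\le1$. By Lemma 5(a), $\beta(J)\ge4$.

Since $G$ is finite, a truncation at some even depth already has image $J$. By the claim, we can attach two feeding trees at each leaf of this truncation, using checks different from the leaf's parent. The result is an admissible tree whose image contains $J$. This contradicts Lemma 7. ∎

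## 5. Proofs of Theorem 2 and Corollary 3

The hypotheses of Theorem 2 imply both $w\le g-9$ and $w<3g/4-3$. By Lemma 5(a) there is no bad theta. If there is also no bad cycle, Theorem 1(a,b) shows that $E$ is corrected within $w+3$ iterations.

Conversely, let $C=v_0c_0v_1c_1\cdots v_{\ell-1}c_{\ell-1}v_0$ be a bad cycle, with indices taken modulo $\ell$. Incorrect messages from outside $C$ can cancel those on $C$, so we must bound their number.

Call $(c,s)$ a *disturbance* if $c$ is a check of $C$ and $x_s(u,c)=1$ for some edge $uc$ not in $C$.

**Claim.** There are at most $w-\ell$ disturbances.

For each disturbance, fix such a $u$ and a witness tree $W_{c,s}$ for $x_s(u,c)$. Take two disturbances $(c,s)$ and $(c',s')$, possibly equal. Build an admissible tree rooted at $v_0$ with two branches. The first runs once around $C$, continues to $c$, and then follows $W_{c,s}$. The second runs in the opposite direction to $c'$, and then follows $W_{c',s'}$.

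The image has no defect, and it has rank at most three by Lemma 7. Since $w<3g/4-3$, Lemmas 5(a) and 6 show that its rank is one. Its core is therefore $C$, and the edges entering the two witness trees are outward.

By (O), $W_{c,s}$ has at least $s$ distinct bad labels, all outside $C$. If $c\ne c'$, the two witness trees map into different pendant trees and have disjoint label sets.

In particular, every disturbance has $s\le w-\ell$. Let $s_c$ be the time of the last disturbance at $c$, or $0$ if there is none. Pairwise disjointness gives $\sum_c s_c\le w-\ell$, which proves the claim.

If $(c_i,s)$ is not a disturbance, then $y_s(c_i,v_{i+1})=x_s(v_i,c_i)$. Since $v_{i+1}$ is bad, $y_s(c_i,v_{i+1})=1$ implies $x_{s+1}(v_{i+1},c_{i+1})=1$. Every variable of $C$ sends $1$ in the first iteration. Hence $y_t(c_{i-1},v_i)=1$ unless one of
$$(c_{i-1-t+s},\,s),\qquad 1\le s\le t,$$
is a disturbance.

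For fixed $t$, each disturbance occurs in this list for at most one $i$. The same holds in the opposite direction. So at least $\ell-2(w-\ell)$ variables of $C$ receive two messages $1$ in iteration $t$, and these variables belong to $D_t$. Finally, $3\ell-2w>6$ because $\ell\ge g/2$ and $w<3g/4-3$. This proves Theorem 2. ∎

The first assertion of Corollary 3 is Theorem 2 for $w\le g/2$. For the second, decoding failure and the existence of a bad cycle coincide whenever $w<m$. The event $w\ge m$ has probability $O_G(\varepsilon^m)$.

A given $2\ell$-cycle is bad with probability $\varepsilon^\ell$. The union of two distinct cycles contains a leafless subgraph of rank two, so it has at least $m$ variables by Lemma 5(a). Inclusion–exclusion gives the formula. ∎

## 6. Proof of Theorem 4

Start with a cubic multigraph and regard its vertices as variables. Replace each edge by an alternating path with $\lambda$ checks and $\lambda-1$ interior variables. Call the result $F$, and let $E$ be its set of degree-two variables.

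- For (a), use two vertices joined by three edges, each with $\lambda=g/4$. Then $w=3g/4-3$. Put $d=g/4$. For $g=8$, this construction is the familiar $(5,3)$ trapping set with critical number three [4].
- For (b), use $K_4$. Give the edges of its three perfect matchings the values $\lambda_1,\lambda_2,\lambda_3$. Choose these even, at least four, differing by at most two, and with sum $g/2$. Then $w=g-6$. Put $d=2$.

In both cases $F$ has girth $g$, and $d\ge2$ divides every $\lambda$.

Any two variables are at distance at most $g-6$ in $F$. In (a), they lie on a common $g$-cycle. In (b), they lie on a common subdivided four-cycle, whose length is $2g-4\lambda_i\le2g-16$ for some $i$.

**Embedding.** Add isolated nodes to $F$ until three times the number of variables equals $d_c$ times the number of checks. Pair the missing edge ends at variables with those at checks.

For each pair $(v,c)$, take a fresh $(3,d_c)$-regular graph of girth at least $g$. Biregular graphs of arbitrarily large girth are classical; see [9]. Delete one of its edges $v'c'$, and add $vc'$ and $v'c$. Any new cycle crosses one of these graphs from $c'$ to $v'$, so it is longer than $g$. The resulting graph $G$ is $(3,d_c)$-regular and has girth $g$.

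**Isolation.** Every path of length at most four in $G$ between variables of $F$ lies in $F$. Otherwise, together with a shortest path in $F$, it would give a cycle of length at most $g-2$.

Consequently, no variable outside $F$ has two checks adjacent to variables of $F$. By induction on time, no such variable ever sends $1$. Each check of $F$ is adjacent to exactly two variables of $F$, so it simply relays messages between them.

The same path property shows that any bad cycle or bad theta lies in $F$. Indeed, a variable end of a bad theta is the middle of a path of length four between bad variables. So all variables of the subgraph lie in $F$, and then so do all its edges.

Every cycle of $F$ contains a good variable. In (b), every theta in $F$ comes from $K_4$ minus an edge, and so has two good variables of degree two. Thus the stated obstructions are absent.

**Failure.** Give each directed edge $(v,c)$ of $F$ a phase $\psi(v,c)$ modulo $d$. It is the number of checks passed since the last branch node when travelling through $v$ towards $c$. In particular, it is $0$ when $v$ is a branch node. We claim that
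$$x_t(v,c)=1\qquad\text{whenever}\qquad\psi(v,c)\not\equiv t-1\pmod d.$$

For $t=1$, a nonzero phase means that $v$ is bad. For the induction step, all messages relayed to $v$ through its other checks in $F$ have phase $\psi(v,c)-1$, because $d$ divides every $\lambda$. They therefore equal $1$. A bad variable has one such input and a branch variable has two, which suffices in each case.

If $d\nmid t$, each branch variable receives three messages of phase $-1$, all equal to $1$. If $d\mid t$, a variable at distance two in $F$ from a branch node receives messages of phases $0$ and $-2$, both equal to $1$. Hence $D_t\ne\emptyset$ for every $t$. ∎
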